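\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cinf}{\chi_{Gauss}^\infty}
\newcommand{\cG}{\chi_{Gauss}}
\newcommand{\cm}{\chi_{mod}}

\begin{document}

\title{A Short Proof that Semiclassical Tunneling\\
Wave Functions in One Dimension are Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gradinaru, Hagedorn, and Joye showed that the exponentially small part of a
semiclassical wave packet that crosses a one--dimensional analytic barrier is
Gaussian to leading order. We give a short, self--contained proof of their
results, at both large and moderate times. It rests on one WKB estimate along
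two fixed polygonal paths, Taylor's formula, and the Plancherel theorem.
It also gives explicit error exponents, and at moderate times it needs less
decay of the potential.
\end{abstract}

\section{Introduction}

Our aim is to give an elementary proof of the theorems of Gradinaru, Hagedorn,
and Joye \cite{GHJ} on tunneling solutions to
\begin{equation}\label{tdse}
i\,\hbar\,\frac{\partial\Psi}{\partial t}\ =\
-\,\frac{\hbar^2}{2}\,\frac{\partial^2\Psi}{\partial x^2}\ +\ V(x)\,\Psi .
\end{equation}
Here $V$ is an analytic barrier, and $\Psi$ arrives from the left with energies
below the top of $V$. The theorems identify the part of $\Psi$ that lies to the
right of the barrier, up to an $L^2$ error that is small compared with its
exponentially small norm.

\subsection{An Informal Outline of the Argument}

The transmitted wave is a superposition of the functions
$T(E)\,f_+(x,E)\,e^{-iEt/\hbar}$, where $T$ is the transmission coefficient and
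$f_+$ is the stationary solution that is outgoing on the right. We analyze it
in three steps.
\begin{enumerate}
\item[{\bf 1.}]
The potential decreases near the right turning point. So, in a thin rectangle
above that point, the complex momentum lies in the first quadrant, and the
outgoing WKB exponential grows as one moves down or to the left. A solution
started at the upper right corner is therefore under control both inside the
barrier and out to $+\infty$. Complex conjugation shows that it equals
$f_+\,(1+O(\hbar))$. One Wronskian then gives $T$.
\item[{\bf 2.}]
If $f_+$ is replaced by a plane wave, the superposition becomes a Fourier
integral. Its integrand is nearly Gaussian by Taylor's formula, and the
Plancherel theorem carries this over to $x$, uniformly in time.
\item[{\bf 3.}]
The difference between $f_+$ and the plane wave is square integrable. Its
contribution vanishes as $t\to\infty$ by the Riemann--Lebesgue lemma.
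\end{enumerate}

The argument in \cite{GHJ} builds two energy dependent paths across the whole
strip of analyticity from level lines of the action, and follows a different
branch of the momentum along each. It takes its WKB estimates, including bounds
on energy derivatives of the remainders, from \cite{JKP,J,HJ,JM}, and its $L^2$
estimates from \cite{HJ,JM,BJT}. We use none of those results. Our paths consist
of straight lines that do not depend on the energy, no remainder is ever
differentiated in the energy, and no special functions appear.

Theorem \ref{large} below is the large time result, Theorem 2.4 of \cite{GHJ}.
Theorem \ref{moderate} and Corollary \ref{traj} are the moderate time results,
Theorem 2.5 and Corollary 2.6 of \cite{GHJ}. Two misprints in the large time
formula of \cite{GHJ} are corrected in the remarks after Theorem \ref{large}.

\section{The Problem in Detail}

Fix an energy window $\Delta=[E_1,E_2]$. The hypotheses on the potential are
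those of \cite{GHJ}:
\begin{enumerate}
\item[{\bf i)}] $V$ is analytic in a strip around the real axis, and real on $\R$.
\item[{\bf ii)}] For some $V_\pm<E_1$ and $\nu>1/2$, we have
$V(z)-V_\pm=O(|\re z|^{-2-\nu})$ as $\re z\to\pm\infty$, uniformly in the strip.
\item[{\bf iii)}] For each $E\in\Delta$, the real zeros of $V-E$ are two points
$x_0(E)<x_1(E)<1$, and both are simple.
\end{enumerate}
Throughout, $\hbar$ is small. The positive constants $C$ and $c$, and those in
the $O$ symbols, do not depend on $\hbar$, $E$, $x$, or $t$.

The formula for $T$ in Lemma \ref{trans} is classical. Proofs by complex WKB
methods are in \cite{Fed,Ra}. Proofs that use Airy functions, and do not need
analyticity, are in \cite{CSST,Ya}; the Wronskian computation below is the usual
one, as in \cite{CSST}. The idea of going around a turning point in the complex
plane is due to Zwaan \cite{Zw}. It was made rigorous, with the help of the
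reality of the equation, by Kemble \cite{Ke} and by Fr\"oman and Fr\"oman
\cite{FF}. Lemma \ref{wkb} is a variant of that method, and the integral
equation in its proof is the standard one of \cite[Chapter 6]{Ol}. Fourier
analysis in the momentum variable is applied to related problems in \cite{HJ,JM},
and the moderate time approximations originate in \cite{BJT}. What we contribute
is the choice of paths in Section \ref{rect} and the short route from there to
the $L^2$ estimates.

\subsection{Superpositions of Generalized Eigenfunctions}

For $E\in\Delta$, the stationary equation is
\begin{equation}\label{stat}
\hbar^2 f''+p^2 f=0,\qquad\mbox{where}\qquad p(x,E)=\sqrt{2\,(E-V(x))}.
\end{equation}
All square roots are principal. Thus $p>0$ on $\R\setminus[x_0,x_1]$, and
$p=i\,|p|$ on $[x_0,x_1]$. We write $k_\pm=\sqrt{2(E-V_\pm)}$, and abbreviate
$k_+$ to $k$.

Let $\psi(x,E,\hbar)$ be the solution to (\ref{stat}) that is purely outgoing on
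the right and whose incoming part on the left is $e^{ik_-x/\hbar}$. The
transmitted wave is the restriction to $x>1$ of a solution to (\ref{tdse}):
\begin{equation}\label{chi}
\chi(x,t)=\int_\Delta Q(E,\hbar)\,e^{-iEt/\hbar}\,\psi(x,E,\hbar)\,dE,
\qquad x>1 .
\end{equation}
The energy density is $Q=e^{-G(E)/\hbar}\,e^{-iJ(E)/\hbar}\,P(E,\hbar)$, where:
\begin{enumerate}
\item[{\bf (C1)}] $G$ and $J$ are real, independent of $\hbar$, and in $C^3(\Delta)$.
\item[{\bf (C2)}] $P(\cdot,\hbar)\in C^1(\Delta)$, and $|P|+|\partial_EP|\le C$.
\end{enumerate}
In \cite{GHJ}, $G$ is also required to have a non-degenerate minimum value $0$.
We do not need this.

\subsection{The Eigenfunction $\psi$ and its Phases}

Since $V-V_+$ is integrable at $+\infty$, the Volterra equation
\begin{equation}\label{jost}
f_+(x)=e^{ikx/\hbar}+\frac{2}{\hbar\,k}\int_x^\infty
\sin\left(\frac{k\,(y-x)}{\hbar}\right)(V(y)-V_+)\,f_+(y)\,dy
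\end{equation}
can be solved by iteration. The result is the Jost solution to (\ref{stat}). It
is continuous in $(x,E)$, and $f_+-e^{ikx/\hbar}$ and its $x$--derivative tend to
$0$ as $x\to+\infty$. In particular, $f_+$ and $\overline{f_+}$ are independent
solutions. Let $f_-$ be the analogous solution that behaves like
$e^{-ik_-x/\hbar}$ at $-\infty$.

By definition, $\psi=T f_+=\overline{f_-}+R f_-$ for some numbers $T$ and $R$.
The Wronskian $W(f,g)=\hbar\,(fg'-f'g)$ of two solutions is constant, and
$W(f_-,\overline{f_-})=2ik_-$. Hence
\begin{equation}\label{TW}
\psi=T f_+,\qquad\mbox{with}\qquad T=\frac{2\,i\,k_-}{W(f_-,f_+)} .
\end{equation}
The proof of Lemma \ref{trans} shows that the denominator is not zero.

We shall compare $f_\pm$ with $w_\pm=k_\pm^{1/2}\,p^{-1/2}\,e^{i\phi_\pm/\hbar}$,
where
\[
\phi_+(x,E)=k\,x-\int_x^\infty(p-k)\,dy,\qquad
\phi_-(x,E)=-\,k_-\,x-\int_{-\infty}^x(p-k_-)\,dy .
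\]
Since $\partial_x\phi_\pm=\pm\,p$, the sum of these phases does not depend on $x$.
Evaluating it at $x_1$ gives
\begin{equation}\label{sum}
\phi_++\phi_-=\omega(E)-i\,K(E)/2,
\end{equation}
where $K$ and $\omega$ are the real functions
\begin{align*}
K&=2\int_{x_0}^{x_1}|p|\,dy,\\
\omega&=k\,x_1-k_-\,x_0-\int_{x_1}^\infty(p-k)\,dy-\int_{-\infty}^{x_0}(p-k_-)\,dy .
\end{align*}

\subsection{WKB Analysis in a Rectangle}\label{rect}

Let $m$ be a point where $V$ attains its maximum on $\R$. Then
$x_0(E)<m<x_1(E)$ for all $E\in\Delta$. By iii) and the implicit function theorem,
$x_1(\Delta)$ is a compact interval on which $V'<0$. So, we can choose a rectangle
\[
\Omega=\{x+iy:\ a\le x\le b,\ \ 0\le y\le\eta\}
\]
inside the strip, with $x_1(\Delta)\subset(a,b)$ and $m<a<b<1$, on which
$\re V'<0$. From its corner $z_0=b+i\eta$, we draw two polygonal paths,
\[
\gamma_1:\ \ z_0\ \to\ b\ \to\ +\infty
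\qquad\mbox{and}\qquad
\gamma_2:\ \ z_0\ \to\ a\ \to\ m .
\]

\begin{lem}\label{paths}
The functions $p$ and $\phi_+$ extend continuously to $\Omega$, and are analytic
in its interior. Along each of $\gamma_1$ and $\gamma_2$, we have $c\le|p|\le C$,
and $\im\phi_+$ is non-increasing. Moreover, $K$ and $\omega$ are smooth on
$\Delta$, and for each $n$,
\begin{equation}\label{dphi}
\left|\,\partial_E^n\,(\phi_+(x,E)-k\,x)\,\right|\le C_n\qquad\mbox{for}\quad x\ge b .
\end{equation}
\end{lem}

\begin{proof}
For $x+iy\in\Omega$ with $y>0$,
\[
\im\,(E-V(x+iy))=-\int_0^y\re V'(x+is)\,ds>0 .
\]
So, on $\Omega\cup[m,\infty)$, the root $p$ is continuous, lies in the closed first
quadrant, and vanishes only at $x_1(E)$. Both paths avoid $x_1(\Delta)$, so
compactness and $V_+<E_1$ give the bounds on $|p|$. We extend $\phi_+$ to $\Omega$
as a primitive of $p$. Then
\[
d\,\im\phi_+=\im p\ dx+\re p\ dy .
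\]
On $[b,\infty)$, this vanishes because $p$ is real. On the other three segments,
it is non-positive because $dx\le0$ and $dy\le0$.

For $y\ge b$, the mean value theorem gives
$|\partial_E^n(p(y,E)-k)|\le C_n|V(y)-V_+|$. This proves (\ref{dphi}). Next,
$\phi_+(m,E)-\phi_+(b,E)$ is the integral of $p$ along the fixed path
$b\to z_0\to a\to m$, on which $p\ne0$. Hence $\phi_+(m,E)$ is smooth in $E$. The
same argument for the potential $V(-x)$ shows that $\phi_-(m,E)$ is smooth. By
(\ref{sum}), so are $K$ and $\omega$.
\end{proof}

\begin{lem}\label{wkb}
For $x\ge1$, we have $f_+=w_+\,(1+O(\hbar))$. At $x=m$, we have
\[
f_\pm=w_\pm\,(1+O(\hbar))\qquad\mbox{and}\qquad
\hbar\,f_\pm'=\pm\,i\,p\,w_\pm\,(1+O(\hbar)).
\]
\end{lem}

\begin{proof}
The reflection $x\mapsto-x$ exchanges the two signs, and the normalization $x_1<1$
plays no role at $x=m$. So, we only treat $f_+$, and write $w=w_+$.
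Differentiation along the paths gives
\[
w''+\hbar^{-2}p^2\,w=F\,w,\qquad\mbox{where}\qquad
F=\frac{V''}{2\,p^2}+\frac{5\,(V')^2}{4\,p^4}.
\]
By ii) and Cauchy's estimates, $V'$ and $V''$ are $O(x^{-2-\nu})$ at $+\infty$.
Thus $\int_{\gamma_j}|F/p|\,|dz|\le M$, with $M$ independent of $E$ and $\hbar$.

Let $g$ be the solution to (\ref{stat}), analytic in the strip, with
$g(z_0)=w(z_0)$ and $g'(z_0)=w'(z_0)$. Then $v=g/w$ satisfies
$(w^2v')'=-F\,w^2\,v$, with $v(z_0)=1$ and $v'(z_0)=0$. We integrate twice along
either path. With $\mathcal E(\zeta,z)=e^{2i(\phi_+(\zeta)-\phi_+(z))/\hbar}$,
this yields
\begin{align*}
v'(z)&=-\,p(z)\int_{z_0}^z\mathcal E(\zeta,z)\ \frac{F(\zeta)}{p(\zeta)}\ v(\zeta)\,d\zeta,\\
v(z)&=1-\frac{\hbar}{2i}\int_{z_0}^z(1-\mathcal E(\zeta,z))\
\frac{F(\zeta)}{p(\zeta)}\ v(\zeta)\,d\zeta .
\end{align*}
Since $\zeta$ precedes $z$, Lemma \ref{paths} gives $|\mathcal E|\le1$. So,
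$\sup|v|\le1+\hbar M\sup|v|$ on each bounded initial piece of the path. When
$\hbar M\le1/2$, we conclude that $|v|\le2$, and then that
$|v-1|\le2M\hbar$ and $|v'|\le2M|p|$. Therefore, on both paths,
\begin{equation}\label{g}
g=w\,(1+O(\hbar))\qquad\mbox{and}\qquad\hbar\,g'=i\,p\,w\,(1+O(\hbar)).
\end{equation}

On the real axis, write $g=\lambda f_++\mu\overline{f_+}$. As $x\to+\infty$ with
$E$ and $\hbar$ fixed, both $f_+$ and $w$ equal $e^{ikx/\hbar}+o(1)$. Thus
\[
v(x)-1=\lambda-1+\mu\,e^{-2ikx/\hbar}+o(1).
\]
Taking the $\limsup$ of the modulus, we obtain $|\lambda-1|+|\mu|\le2M\hbar$.
Conjugation preserves moduli, so
\[
|g-f_+|\le2M\hbar\,|f_+|\qquad\mbox{and}\qquad|g'-f_+'|\le2M\hbar\,|f_+'|
\]
at every real point, including those inside the barrier. Together with (\ref{g}),
this proves the lemma.
\end{proof}

\begin{lem}\label{trans}
We have\quad
$T=\sqrt{k_-/k}\ \,e^{-K/(2\hbar)}\,e^{-i\omega/\hbar}\,(1+O(\hbar))$.
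\end{lem}

\begin{proof}
We compute the Wronskian in (\ref{TW}) at $x=m$. By Lemma \ref{wkb} and (\ref{sum}),
\[
W(f_-,f_+)=2\,i\,p\,w_+w_-\,(1+O(\hbar))
=2\,i\,\sqrt{k\,k_-}\ e^{K/(2\hbar)}\,e^{i\omega/\hbar}\,(1+O(\hbar)).\qedhere
\]
\end{proof}

\subsection{The Tunneling Wave Function at Large Times}

Set $\alpha=G+K/2$ and $\kappa=J+\omega$. These are in $C^3(\Delta)$, and
Lemma \ref{trans} says that
\begin{equation}\label{QT}
Q\,T=P\ \sqrt{k_-/k}\ \,e^{-(\alpha+i\kappa)/\hbar}\ (1+O(\hbar)).
\end{equation}
From now on, primes on functions of $E$ denote $E$--derivatives. As in \cite{GHJ},
we assume that $\alpha$ has a unique non-degenerate minimum in $\Delta$. This means
that it has a single minimizer $E^*$, which is an interior point with
$\alpha''(E^*)>0$. By compactness,
\begin{equation}\label{quad}
\alpha(E)\ge\alpha(E^*)+c\,(E-E^*)^2\qquad\mbox{on}\quad\Delta .
\end{equation}
We write $N=e^{-\alpha(E^*)/\hbar}$.

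All the approximations below come from the Gaussian integral
\begin{equation}\label{gauss}
\int_\R e^{-(\sigma u^2/2+i\ell u)/\hbar}\,du
=\sqrt{\frac{2\pi\hbar}{\sigma}}\ \,e^{-\ell^2/(2\hbar\sigma)},
\qquad\re\sigma>0,\quad\ell\in\R,
\end{equation}
and from the following form of Taylor's formula.

\begin{lem}\label{taylor}
Let $I$ be a compact interval with $0$ in its interior, and let $L\ge1$. Suppose
the complex functions $A\in C^1(I)$, $\Theta\in C^3(I)$, and $r$ satisfy
$\re\Theta(0)=\alpha(E^*)$ and
\begin{gather*}
|A|+|\partial_uA|\le C_0,\qquad|\partial_u^3\Theta|\le C_0\,L,\qquad|r|\le C_0\,\hbar,\\
\re\Theta(u)\ge\alpha(E^*)+c_0\,u^2 .
\end{gather*}
Let $\Theta_2$ be the second order Taylor polynomial of $\Theta$ at $0$. Then, for
all $u\in\R$,
\[
\left|\,{\bf 1}_I\,A\,e^{-\Theta/\hbar}\,(1+r)-A(0)\,e^{-\Theta_2/\hbar}\,\right|
\ \le\ C\,L\,\hbar^{1/2}\,N\,e^{-c_0u^2/(2\hbar)},
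\]
where $C$ depends only on $I$, $C_0$, and $c_0$.
\end{lem}

\begin{proof}
The lower bound on $\re\Theta$ implies the same bound for $\re\Theta_2$ on all of
$\R$. We use $|e^{z}-e^{\zeta}|\le|z-\zeta|\max(|e^{z}|,|e^{\zeta}|)$. On $I$, the
left hand side is then at most
\[
C\left(\hbar+|u|+L\,|u|^3/\hbar\right)N\,e^{-c_0u^2/\hbar}.
\]
This bound also holds outside $I$, where $|u|$ is bounded below. Finally,
$|u|^n\,e^{-c_0u^2/(2\hbar)}\le C\,\hbar^{n/2}$ for $n=1,3$.
\end{proof}

Let $E(k)=V_++k^2/2$ and $k^*=k(E^*)$, and define
\[
q_t^\infty=k^*\,(t+\kappa'(E^*)),\qquad
\sigma_t^\infty=i\,t+\left.\frac{d^2}{dk^2}\,(\alpha+i\kappa)(E(k))\right|_{k=k^*}.
\]
Note that $\re\sigma_t^\infty=(k^*)^2\,\alpha''(E^*)>0$.

\begin{thm}\label{large}
Define
\begin{align*}
\cinf(x,t)\ =\ &k^*\,P(E^*,\hbar)\ \sqrt{\frac{k_-(E^*)}{k^*}}\
\sqrt{\frac{2\pi\hbar}{\sigma_t^\infty}}\ \,e^{-\alpha(E^*)/\hbar}\\
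&\times\ e^{-i\,(tE^*+\kappa(E^*)-k^*x)/\hbar}\
\exp\left\{-\,\frac{(x-q_t^\infty)^2}{2\,\hbar\,\sigma_t^\infty}\right\}.
\end{align*}
For each sufficiently small $\hbar$, there is a time $t_\hbar>0$ such that, for all
$t>t_\hbar$,
\[
\left\|\,\chi(\cdot,t)-\cinf(\cdot,t)\,\right\|_{L^2(1,\infty)}
\ \le\ C\,\hbar^{5/4}\,e^{-\alpha(E^*)/\hbar}.
\]
\end{thm}

\begin{proof}
We compare both functions with the free wave
\[
\chi_0(x,t)=\int_\Delta Q\,T\,e^{i(kx-Et)/\hbar}\,dE .
\]
Substitute $k=k^*+u$, so that $E=E^*+k^*u+u^2/2$ and $dE=k\,du$. By (\ref{QT}) and
(\ref{quad}), Lemma \ref{taylor} applies with $I=k(\Delta)-k^*$,
$A=k\,P\sqrt{k_-/k}$, $\Theta=\alpha+i\kappa$, and $L=1$. Let $h$ and $h_2$ be the
two functions of $u$ that it compares. Then $\|h-h_2\|_{L^2}\le C\,\hbar^{3/4}N$, and
\[
\chi_0=\int_\R h\ e^{i(kx-Et)/\hbar}\,du,\qquad
\cinf=\int_\R h_2\ e^{i(kx-Et)/\hbar}\,du .
\]
The second identity is (\ref{gauss}) with $\sigma=\sigma_t^\infty$ and
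$\ell=q_t^\infty-x$. Since $|e^{-iEt/\hbar}|=1$, the Plancherel theorem gives,
for every $t$,
\begin{equation}\label{planch}
\|\chi_0-\cinf\|_{L^2(\R)}=\sqrt{2\pi\hbar}\ \|h-h_2\|_{L^2}\le C\,\hbar^{5/4}N .
\end{equation}

It remains to estimate
\[
\chi(x,t)-\chi_0(x,t)=\int_\Delta Q\,T\,\left(f_+-e^{ikx/\hbar}\right)e^{-iEt/\hbar}\,dE .
\]
Lemma \ref{wkb} shows that $|f_+|\le C$ for $x\ge1$. So, (\ref{jost}) gives
$|f_+-e^{ikx/\hbar}|\le C\,\hbar^{-1}x^{-1-\nu}$ there. By (\ref{QT}) and
(\ref{quad}), $\int_\Delta|QT|\,dE\le C\,\hbar^{1/2}N$. Hence, for every $t$,
\begin{equation}\label{tail}
|\chi(x,t)-\chi_0(x,t)|\le C\,\hbar^{-1/2}\,N\,x^{-1-\nu},\qquad x>1 .
\end{equation}
Now fix $\hbar$. For each $x$, the left hand side of (\ref{tail}) tends to $0$ as
$t\to\infty$, by the Riemann--Lebesgue lemma. The right hand side is in
$L^2(1,\infty)$. By dominated convergence,
$\|\chi-\chi_0\|_{L^2(1,\infty)}\le\hbar^{5/4}N$ for all $t$ larger than some
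$t_\hbar$. With (\ref{planch}), this proves the theorem.
\end{proof}

\noindent{\bf Remarks}
\begin{enumerate}
\item[{\bf i)}]
The error in \cite{GHJ} is $O(\hbar^{3/4+\delta}N)$ for some $\delta>0$. We obtain
$\delta=1/2$. The leading term has norm
\begin{equation}\label{norm}
\|\cinf\|_{L^2(\R)}=(\pi\hbar)^{3/4}\,\sqrt{2\,k_-(E^*)}\ \,
\alpha''(E^*)^{-1/4}\,|P(E^*,\hbar)|\,N .
\end{equation}
\item[{\bf ii)}]
The arXiv version of \cite{GHJ} has $\sqrt{2\pi\hbar k^*}$ where we have
$k^*\sqrt{2\pi\hbar}$. The factor $k^*$ is the Jacobian $dE/dk$. That version also
has $k_-\,(x_1-x_0)$ in $\omega$, where we have $k\,x_1-k_-\,x_0$. These two
expressions agree when $V_+=V_-$. Both corrections are needed for consistency
with the moderate time formulas of \cite{GHJ}, which we prove next without change.
\end{enumerate}

\subsection{The Tunneling Wave Function at Moderate Times}

Before the wave is far from the barrier, we use $w_+$ in place of the plane wave.
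For $x\ge1$, let
\[
S(x,t,E)=E\,t+\kappa(E)-\phi_+(x,E)
\qquad\mbox{and}\qquad
P_0(x,E)=P(E,\hbar)\,\sqrt{\frac{k_-(E)}{p(x,E)}} .
\]
Equivalently, $S=Et+J+\phi_-(x_0)-\int_{x_1}^xp\,dy$, which is the form used in
\cite{GHJ}. We write $S(x)$, $S'(x)$, $P_0(x)$, and $p(x)$ for the values at
$E=E^*$, and set $\sigma(x)=\alpha''(E^*)+i\,S''(x,t,E^*)$. Define
\[
\cm(x,t)=P_0(x)\ \sqrt{\frac{2\pi\hbar}{\sigma(x)}}\ \,
e^{-(\alpha(E^*)+iS(x))/\hbar}\
\exp\left\{-\,\frac{S'(x)^2}{2\,\hbar\,\sigma(x)}\right\}.
\]
The next theorem is stated in \cite{GHJ} for $\nu>21/2$ and for $t$ beyond a fixed time.

\begin{thm}\label{moderate}
Suppose $\nu>7$. Fix any $B>0$, and set
\[
\beta=\frac{3}{2\nu+4},\qquad\delta=\frac{\nu-7}{4\nu+8},\qquad X=B\,\hbar^{-\beta}.
\]
Then, for sufficiently small $\hbar$ and all real $t$,
\[
\|\chi-\cm\|_{L^2(1,X)}+\|\chi-\cinf\|_{L^2(X,\infty)}
\ \le\ C\,\hbar^{3/4+\delta}\,e^{-\alpha(E^*)/\hbar}.
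\]
\end{thm}

\begin{proof}
By (\ref{QT}) and Lemma \ref{wkb},
\[
\chi(x,t)=\int_\Delta P_0(x,E)\ e^{-(\alpha(E)+iS(x,t,E))/\hbar}\ (1+O(\hbar))\,dE .
\]
The term $Et$ is linear in $E$, so (\ref{dphi}) gives $|S'''|\le C\,x$ for all $t$.
We apply Lemma \ref{taylor} with $u=E-E^*$, $A=P_0(x,\cdot)$, $\Theta=\alpha+iS$,
and $L=x$, and then integrate in $u$. By (\ref{gauss}), this gives
$|\chi-\cm|\le C\,\hbar\,N\,x$. For $x>X$, we use (\ref{planch}) and (\ref{tail}).
The sum of the two norms is thus at most
\[
C\,N\left(\hbar\,X^{3/2}+\hbar^{5/4}+\hbar^{-1/2}\,X^{-\nu-1/2}\right).
\]
The first and last terms in the parentheses are constant multiples of
$\hbar^{3/4+\delta}$. The middle term is smaller, since $\delta<1/4$.
\end{proof}

We finish by locating the wave on a classical orbit. We have $\partial_xS'=-1/p$
and $\partial_tS'=1$. So, from some time on, the equation $S'(x)=0$ has a unique
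solution $x=q_t\ge1$, and $\dot q_t=p(q_t)$. Define
\[
\cG(x,t)=P_0(q_t)\ \sqrt{\frac{2\pi\hbar}{\sigma(q_t)}}\ \,
e^{-(\alpha(E^*)+iS(x))/\hbar}\
\exp\left\{-\,\frac{(x-q_t)^2}{2\,\hbar\,p(q_t)^2\,\sigma(q_t)}\right\}.
\]

\begin{cor}\label{traj}
Under the hypotheses of Theorem \ref{moderate}, for all $t$ with $1\le q_t\le X$,
\[
\|\chi-\cG\|_{L^2(1,\infty)}\ \le\
C\,\hbar^{3/4+\min(\delta,\,1/12)}\,e^{-\alpha(E^*)/\hbar},
\]
and\quad $\|\cG\|_{L^2(1,\infty)}\le C\,\hbar^{3/4}\,e^{-\alpha(E^*)/\hbar}$.
\end{cor}

\begin{proof}
Integrating the Gaussian $|\cG|^2$ over $\R$ gives the square of (\ref{norm}), which
proves the second claim. For the first, we use Theorem \ref{moderate} with $2B$ in
place of $B$. It then suffices to compare $\cG$ with $\cm$ on $(1,2X)$, and with
$\cinf$ on $(2X,\infty)$. Write $q=q_t$ and $d=x-q$. On $[1,\infty)$, the functions
$p$, $1/p$, and $\partial_xp$ are bounded, and
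\begin{equation}\label{Sx}
S'(x)=-\int_q^x\frac{dy}{p(y)},\qquad\partial_x\sigma(x)=\frac{i}{p(x)^3}.
\end{equation}

First suppose $|d|\le\hbar^{1/3}$. Apart from the common factor
$N e^{-iS(x)/\hbar}$, the functions $\cm$ and $\cG$ are $P_0(x)$ and $P_0(q)$ times
the integral (\ref{gauss}), with $(\sigma,\ell)$ equal to $(\sigma(x),S'(x))$ and
$(\sigma(q),-d/p(q))$, respectively. The two values of $P_0$ differ by $O(|d|)$. By
(\ref{Sx}), the two values of $\sigma$ differ by $O(|d|)$, and those of $\ell$ by
$O(d^2)$. Subtracting the integrands, we get
\[
|\cm-\cG|\le C\,N\int_\R\left(|d|+\frac{|d|\,u^2+d^2\,|u|}{\hbar}\right)
e^{-\alpha''(E^*)u^2/(2\hbar)}\,du\le C\,N\,\hbar^{2/3}.
\]
So, this region contributes at most $C\,N\,\hbar^{5/6}$ to the $L^2$ norm.

Now suppose $|d|>\hbar^{1/3}$. Each of the three functions, on the interval where we
use it, has modulus at most $C\,N\,|e^{-\ell^2/(2\hbar\sigma)}|$, with
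\[
\re\sigma\ge c,\qquad|\sigma|\le C\,X,\qquad|\ell|\ge c\,|d| .
\]
For $\cm$ and $\cG$, this follows from (\ref{Sx}). For $\cinf$, note that $S'(q)=0$
and (\ref{dphi}) imply $q_t^\infty=q+O(1)$. Hence $|t|\le C\,X$, and
$x-q_t^\infty\ge d/2$ for $x>2X$. All three functions are therefore bounded by
$C\,N\exp\{-c\,d^2/(\hbar X^2)\}$. Since $\hbar X^2=B^2\,\hbar^{1-2\beta}$ and
$1-2\beta>2/3$, the $L^2$ norm of this bound over $|d|>\hbar^{1/3}$ is
$O(\hbar^nN)$ for every $n$.
\end{proof}

\end{document}
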